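\documentclass[paper=a4,fontsize=11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\negg}{{\sim}}
\newcommand{\hook}{\hookrightarrow}
\newcommand{\E}{\mathsf{E}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\MTL}{\mathsf{MTL}}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\VAL}{\mathsf{VAL}}
\newcommand{\TP}{\mathrm{TOWER}(\mathrm{poly})}
\newcommand{\AT}[1]{\mathrm{ATIME}\text{-}\mathrm{ALT}(\exp_{#1},\mathrm{poly})}
\newcommand{\con}{\mathsf{con}}
\newcommand{\mem}{\mathsf{in}}
\newcommand{\full}{\mathsf{full}}
\newcommand{\calA}{\mathcal{A}}

\title{A Short Proof of the Complexity of Two-Variable Team Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

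\begin{document}
\maketitle

\begin{abstract}
\textbf{Abstract.}
Lück proved that satisfiability and validity are $\TP$-complete for $\FO^2(\negg)$, two-variable logic with team semantics and Boolean negation. He also proved them $\AT{k+1}$-hard at quantifier rank $k$. We give a short proof of both statements.

The lower bounds are obtained directly from Turing machines. Nesting one dependence condition $k$ times distinguishes $(k+1)$-fold exponentially many elements, and this lets a team simulate monadic second-order logic on a grid of that size. No bisimulations, canonical models or orders on types are needed. The upper bound follows from three identities and the classical complexity of $\FO^2$.
\end{abstract}

\noindent\textit{2012 ACM Subject Classification:} Theory of computation $\to$ Complexity theory and logic

\section{Introduction}

The two-variable fragment $\FO^2$ of first-order logic is decidable \cite{Mortimer}, and its satisfiability problem is NEXPTIME-complete \cite{GKV}. How much of this survives in \emph{team semantics} \cite{Hodges,Vaananen}, where a formula is evaluated on a set of assignments, depends on the operators that are added. With dependence atoms, two-variable validity becomes undecidable \cite{KKV}. With the Boolean negation $\negg$ instead, one obtains the two-variable fragment of the logic $\FO(\negg)$ studied by Galliani \cite{Galliani16}. Lück \cite{LuckFO} showed that this fragment is decidable but non-elementary, with the bounds in Table~\ref{tab}.

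\begin{table}[h]\centering
\begin{tabular}{lll}
\toprule
Logic & Satisfiability and validity & References\\
\midrule
$\FO^2(\negg)$ & $\TP$-complete & \cite{LuckFO}, Theorem~\ref{thm:main}\\
$\FO^2_k(\negg)$ & $\AT{k+1}$-hard & \cite{LuckFO}, Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{The results reproved here. The index $k$ bounds the quantifier rank.\label{tab}}
\end{table}

Lück's lower bounds are transferred from modal team logic $\MTL$, so their substance lies in a separate article \cite{LuckMTL}. There he expresses bisimilarity by small formulas, forces a model to contain every bisimulation type, defines an order on these types, and finally encodes computations. His upper bound combines a normal form, a finite model property, and a model checking algorithm obtained through second-order logic.

In this paper, we prove the same theorem without using any of these results. Three observations shorten the lower bound.
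\begin{itemize}
\item Two elements represent the same set if membership in them depends only on the candidate member. This is a single dependence condition. Iterating it gives a one-line formula that replaces bisimilarity.
\item The model need not be forced to be large. We encode computations so that lack of room can only lead to rejection. Then one explicit large model suffices, and canonical models disappear.
\item A two-variable team is a binary relation, so it already provides the grid for a computation. Orders on the rows and columns can be guessed, and need not be defined on types.
\end{itemize}
For the upper bound, we choose a normal form on which the splitting disjunction and both quantifiers act in one step, and pass the result to a decision procedure for $\FO^2$.

\smallskip

Several ingredients are borrowed. Our registers, and the use of $\alpha\lor\varphi$ to quantify over their parts, adapt the scopes and subteam quantifiers of \cite{LuckMTL}. Expressing dependence through constancy on subteams goes back to Abramsky and Väänänen \cite{AV}. It was used by Hannula et al.\ \cite{HKVV}, who settled the propositional case, corresponding to $k=0$. The relations $\approx_j$ below are a form of extensional equality in type theory \cite{Gandy}, our large model uses Ackermann's coding of sets \cite{Ackermann}, and iterated power sets are a classical source of non-elementary bounds \cite{Meyer}. Computation tableaux are described as by Fagin \cite{Fagin} and Stockmeyer \cite{Stockmeyer}. Our normal form is a variant of those in \cite{LuckFO,KMSV,YV}, written with the cover operator of modal logic \cite{JW,Moss}. The final step from the normal form to a classical sentence is as in \cite{LuckFO}.

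\medskip

\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation and states the one external theorem we need. Section~\ref{sec:upper} contains the upper bound. Section~\ref{sec:lower} contains the lower bounds and ends with the main theorem.

\section{Preliminaries}\label{sec:prelim}

Let $\exp_0(n):=n$ and $\exp_{k+1}(n):=2^{\exp_k(n)}$. A problem is in $\TP$ if it has a deterministic algorithm with running time $\exp_{p(n)}(1)$ for a polynomial $p$. It is in $\AT{k}$ if an alternating machine \cite{CKS} decides it within $\exp_k(p(n))$ steps and $p(n)$ alternations. These classes are closed under complement. Hardness is with respect to logspace reductions.

Our machines have one tape, infinite to the right, and never move off its left end. This costs a quadratic increase in time and no further alternations. States are existential, universal, accepting or rejecting, and the last two kinds are halting. Every non-halting configuration has a successor, and every computation halts. A deterministic machine is regarded as having no universal states.

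\subsection*{First-order Team Logic}

Throughout, $\tau$ is a relational vocabulary, with or without equality. The letters $\alpha,\gamma,\pi$ stand for \emph{classical} formulas, that is, first-order $\tau$-formulas whose variables are among $x,y$. We allow the constant $\top$, which can be replaced by $Px\lor\neg Px$ in the output of our reductions. The logic $\FO^2(\negg)$ is the closure of the classical formulas under $\negg$, $\land$, $\lor$, $\exists x$, $\exists y$, $\forall x$ and $\forall y$. Its fragment $\FO^2_k(\negg)$ allows at most $k$ nested quantifiers.

A \emph{team} in a structure $\calA$ with universe $A\neq\emptyset$ is a set $T$ of assignments with a common domain. This domain must include the free variables of the formula being evaluated. We write $s^y_a$ for the assignment that sends $y$ to $a$ and otherwise agrees with $s$. Suppressing $\calA$, a classical formula holds in $T$ if it holds for every $s\in T$. For all other formulas,
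\begin{alignat*}{2}
&T\vDash\negg\varphi &&\iff T\nvDash\varphi,\\
&T\vDash\varphi\land\psi &&\iff T\vDash\varphi\text{ and }T\vDash\psi,\\
&T\vDash\varphi\lor\psi &&\iff T=S\cup U\text{ for some }S\vDash\varphi\text{ and }U\vDash\psi,\\
&T\vDash\exists y\,\varphi &&\iff \{s^y_a\mid s\in T,\ a\in f(s)\}\vDash\varphi\text{ for some choice of sets }\emptyset\neq f(s)\subseteq A,\\
&T\vDash\forall y\,\varphi &&\iff \{s^y_a\mid s\in T,\ a\in A\}\vDash\varphi,
\end{alignat*}
and symmetrically for $x$. The problems $\SAT$ and $\VAL$ ask whether a formula holds for some, respectively every, structure and team. Thus $\varphi$ is valid iff $\negg\varphi$ is unsatisfiable.

Let $T_\alpha:=\{s\in T\mid s\vDash\alpha\}$. We use the standard abbreviations $\E\alpha:=\negg\neg\alpha$ and $\alpha\hook\varphi:=\neg\alpha\lor(\alpha\land\varphi)$. Directly from the semantics:
\begin{itemize}
\item $T\vDash\E\alpha$ iff $T_\alpha\ne\emptyset$.
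\item $T\vDash\alpha\hook\varphi$ iff $T_\alpha\vDash\varphi$.
\item $T\vDash\alpha\lor\varphi$ iff $T\setminus S\vDash\varphi$ for some $S\subseteq T_\alpha$. In particular, $\top\lor\varphi$ says that some subteam satisfies $\varphi$.
\end{itemize}

\begin{theorem}[Grädel, Kolaitis and Vardi \cite{GKV}]\label{thm:gkv}
Satisfiability of classical two-variable sentences over relational vocabularies with equality is in $\mathrm{NEXPTIME}$.
\end{theorem}

\section{From $\FO^2(\negg)$ to covers: Upper bounds}\label{sec:upper}

For a finite set $\Gamma$ of classical formulas, the \emph{cover} $\nabla\Gamma$ is the formula $(\bigvee\Gamma)\land\bigwedge_{\gamma\in\Gamma}\E\gamma$. It says that every member of the team satisfies some $\gamma\in\Gamma$, and every $\gamma\in\Gamma$ is satisfied by some member of the team. In particular, $\nabla\emptyset$ holds exactly in the empty team.

\begin{lemma}\label{lem:laws}
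The following equivalences hold, and likewise with $x$ in place of $y$:
\begin{align}
\nabla\Gamma\lor\nabla\Delta&\equiv\nabla(\Gamma\cup\Delta),\label{eq:or}\\
\exists y\,\nabla\Gamma&\equiv\nabla\{\exists y\,\gamma\mid\gamma\in\Gamma\},\label{eq:ex}\\
\forall y\,\nabla\Gamma&\equiv\nabla\{(\exists y\,\gamma)\land\forall y\,{\textstyle\bigvee}\Gamma\mid\gamma\in\Gamma\}.\label{eq:all}
\end{align}
\end{lemma}
\begin{proof}
In \eqref{eq:or} and \eqref{eq:ex}, the implication from left to right is immediate. For the converse, split $T$ into $T_{\bigvee\Gamma}$ and $T_{\bigvee\Delta}$ in \eqref{eq:or}, and take $f(s):=\{a\mid s^y_a\vDash\bigvee\Gamma\}$ in \eqref{eq:ex}. Since $A\neq\emptyset$, both sides of \eqref{eq:all} say that every $s\in T$ satisfies $\forall y\bigvee\Gamma$ and that each $\exists y\,\gamma$ is satisfied by some $s\in T$.
\end{proof}

\begin{lemma}\label{lem:nf}
From $\varphi\in\FO^2(\negg)$ one can compute, in time $\exp_{O(|\varphi|)}(1)$, a list of covers such that a team satisfies $\varphi$ iff it satisfies a cover in the list. The free variables of the covers are among those of $\varphi$.
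\end{lemma}
\begin{proof}
We use induction on $\varphi$.
\begin{itemize}
\item For a classical formula $\alpha$, the list is $\nabla\emptyset,\nabla\{\alpha\}$.
\item For $\psi\lor\theta$, apply \eqref{eq:or} to each pair of covers from the lists of $\psi$ and $\theta$. For a quantifier, apply \eqref{eq:ex} or \eqref{eq:all} to each cover in the list. This is correct because the semantic clauses of these operators commute with a Boolean disjunction in an argument.
\item For $\negg\psi$ and $\psi\land\theta$, let $\gamma_1,\dots,\gamma_m$ be all members of the sets $\Gamma$ in the lists of the arguments. Let $\Pi$ consist of the $2^m$ conjunctions $(\neg)\gamma_1\land\dots\land(\neg)\gamma_m$. Every assignment satisfies exactly one $\pi\in\Pi$, so every team $T$ satisfies $\nabla\Lambda$ for exactly one $\Lambda\subseteq\Pi$.

This $\Lambda$ decides each old cover $\nabla\Gamma$. Indeed, $T\vDash\nabla\Gamma$ iff every $\pi\in\Lambda$ has a positive conjunct from $\Gamma$ and every $\gamma\in\Gamma$ is a positive conjunct of some $\pi\in\Lambda$. Hence $\Lambda$ decides $\varphi$, and we list those $\nabla\Lambda$ for which the verdict is ``true''.
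\end{itemize}
There are at most $|\varphi|$ steps, and each takes time at most doubly exponential in the length of the lists it starts from.
\end{proof}

\begin{corollary}\label{cor:upper}
$\SAT(\FO^2(\negg))$ and $\VAL(\FO^2(\negg))$ are in $\TP$.
\end{corollary}
\begin{proof}
A cover $\nabla\Gamma$ is satisfiable iff the classical sentence $\bigwedge_{\gamma\in\Gamma}\exists x\exists y\,\gamma$ is: in a model of this sentence, one witness for each $\gamma$ yields a suitable team, and the other direction is clear. So we compute the list of Lemma~\ref{lem:nf} and test each cover by Theorem~\ref{thm:gkv}. Doing this deterministically adds a constant number of exponentials. For validity, run the algorithm on $\negg\varphi$ and invert the answer.
\end{proof}

\section{From grids to $\FO^2(\negg)$: Lower bounds}\label{sec:lower}

A \emph{grid} is a product $I\times J$ of two non-empty finite sets, whose elements are the \emph{rows} and the \emph{columns}. \emph{Grid formulas} have row variables $r$, column variables $c$, and set variables $X$ ranging over subsets of $I\times J$. They are built from atoms $X(r,c)$ with $\neg$, $\land$ and existential quantifiers of the three sorts. The other connectives and $\forall$ are abbreviations. So is equality: $r=r'$ stands for $\forall X\forall c\,(X(r,c)\to X(r',c))$, and similarly for columns. We assume that distinct quantifiers bind distinct variables.

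We first describe computations by grid sentences, and then translate grid sentences into $\FO^2_k(\negg)$.

\subsection*{Computations in grids}

Part (a) of the next lemma holds for grids of every size. This is why we never have to force a model to be large.

\begin{lemma}\label{lem:machine}
Fix an alternating machine $M$. From a word $w$ and a number $m\geq1$ in unary, one can compute in logarithmic space a grid sentence $\Phi$ with these properties.
\begin{itemize}
\item[(a)] If $\Phi$ is true in some grid, then $M$ accepts $w$.
\item[(b)] If $M$ accepts $w$, and its computations on $w$ have at most $t$ steps and fewer than $m$ alternations, then $\Phi$ is true in the $N\times N$ grid for every $N\geq t+|w|+2$.
\end{itemize}
\end{lemma}
\begin{proof}
For a set variable $D$, define
\[
r\le r':=\forall c\,(D(r,c)\to D(r',c)),\qquad c\le c':=\forall r\,(D(r,c)\to D(r,c')).
\]
Let $\mathsf{ord}$ say that both relations are linear orders. In $\{1,\dots,N\}^2$ it is satisfied by $D=\{(i,j)\mid i+j>N\}$. Under $\mathsf{ord}$, we can refer to the first, last and next row or column.

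We write a configuration as a word with one letter per column. A letter is a tape symbol or, at the head position, a pair of a state and a tape symbol. A tuple $\vec X$ of sets, one for each letter, that partitions the grid thus writes a word in every row.

For $Q\in\{\exists,\forall\}$, call a configuration \emph{$Q$-live} if its state has type $Q$ and its head is not in the last column. All successors of a live configuration fit into a row. A \emph{$Q$-phase} from $C$ is a sequence $C=C_1,\dots,C_{|I|}$ in which $C_{i+1}$ is a successor of $C_i$ if $C_i$ is $Q$-live, and $C_{i+1}=C_i$ otherwise. We use three formulas, each of which also says that its last argument partitions the grid:
\begin{itemize}
\item $\mathsf{init}(\vec X)$: the last row of $\vec X$ is the initial configuration on $w$.
\item $\mathsf{ph}_Q(\vec X,\vec Y)$: the rows of $\vec Y$ form a $Q$-phase from the last row of $\vec X$.
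\item $\mathsf{acc}(\vec X)$: the last row of $\vec X$ contains an accepting state.
\end{itemize}
The formula $\mathsf{init}$ spells out $w$ on consecutive columns and requires blanks after it. The other two depend only on $M$, since a step changes only the letters at and next to the head, according to a finite table. Now put
\begin{align*}
\Psi_m&:=\mathsf{acc}(\vec X_m),\\
\Psi_i&:=\exists\vec Y_i\,\Big(\mathsf{ph}_\exists(\vec X_i,\vec Y_i)\land\forall\vec X_{i+1}\,\big(\mathsf{ph}_\forall(\vec Y_i,\vec X_{i+1})\to\Psi_{i+1}\big)\Big)\qquad(0\le i<m),\\
\Phi&:=\exists D\,\exists\vec X_0\,\big(\mathsf{ord}\land\mathsf{init}(\vec X_0)\land\Psi_0\big).
\end{align*}
This sentence can be printed using a fixed number of counters.

Call a configuration \emph{good} if $M$ accepts from it, and \emph{bad} otherwise. By the definition of alternating acceptance, the following holds in every grid. From a good configuration, some $\exists$-phase and every $\forall$-phase end in a good one. From a bad configuration, every $\exists$-phase and some $\forall$-phase end in a bad one.

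For (a), suppose that $M$ rejects $w$. Whatever the existential choices are, the $\forall$-phases can be chosen so that every phase ends in a bad configuration. Then $\mathsf{acc}(\vec X_m)$ fails, so $\Phi$ is false.

For (b), the initial configuration fits into a row, and we choose the $\exists$-phases so that every phase ends in a good configuration. The head never reaches the last column and there are more than $t$ rows, so a $Q$-phase runs until the state is no longer of type $Q$. A computation has at most $m$ maximal blocks of steps of one type. Hence, after $m$ pairs of phases, the configuration is halting. As it is good, it is accepting.
\end{proof}

\subsection*{Nested dependence}

From now on, $\tau$ contains a binary predicate $R$ and infinitely many unary predicates. Fix $k\ge0$ and $n\ge1$, and choose distinct unary predicates $P_0,\dots,P_{n-1}$ and $L_0,\dots,L_{k-1}$. In any structure, define relations $\approx_0,\dots,\approx_k$ by
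\begin{alignat*}{2}
&a\approx_0a' &&\iff (P_ia\Leftrightarrow P_ia')\text{ for all }i<n,\\
&a\approx_{j+1}a' &&\iff (Rab\Leftrightarrow Ra'b')\text{ for all }b,b'\in L_j\text{ with }b\approx_jb'.
\end{alignat*}

These relations need not be reflexive, but by induction they are symmetric and transitive. For transitivity, let $a\approx_{j+1}a'\approx_{j+1}a''$ and $b\approx_jb'$ in $L_j$. Then also $b'\approx_jb'$, so $Rab\Leftrightarrow Ra'b'\Leftrightarrow Ra''b'$.

Thus $\approx_j$ is an equivalence relation on $\{a\mid a\approx_ja\}$ and relates no other elements. It has finitely many classes. This is clear for $j=0$, and the $\approx_{j+1}$-class of $a$ is determined by the set of $\approx_j$-classes that contain some $b\in L_j$ with $Rab$.

Define
\begin{align*}
\con_0(x)&:=\bigwedge_{i<n}\negg(\E P_ix\land\E\neg P_ix),\\
\con_{j+1}(x)&:=\forall y\,\negg\Big(\top\lor\big(L_jy\land\con_j(y)\land\E Rxy\land\E\neg Rxy\big)\Big),
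\end{align*}
where $\con_j(y)$ is $\con_j(x)$ with $x$ and $y$ exchanged. The formula $\con_j(x)$ has quantifier rank $j$ and consists of $O(n+j)$ symbols. Informally, $\con_{j+1}(x)$ says that, for $y$ in $L_j$, the truth of $Rxy$ depends only on the class of $y$.

\begin{lemma}\label{lem:con}
$T\vDash\con_j(x)$ iff $s(x)\approx_js'(x)$ for all $s,s'\in T$. The same holds for $y$.
\end{lemma}
\begin{proof}
The case $j=0$ is clear. By induction, $\con_{j+1}(x)$ fails in $T$ iff $\{s^y_b\mid s\in T,\ b\in A\}$ has a subteam whose $y$-values lie in $L_j$ and are all $\approx_j$-related, and in which $Rxy$ takes both truth values. Two assignments suffice for such a subteam. So it exists iff there are $s,s'\in T$ and $b\approx_jb'$ in $L_j$ such that $R(s(x),b)$ holds and $R(s'(x),b')$ does not. By symmetry of $\approx_j$, this means that $s(x)\not\approx_{j+1}s'(x)$ for some $s,s'\in T$.
\end{proof}

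We write $\con$ for $\con_k$. If $a\approx_ka$, then $[a]$ is the $\approx_k$-class of $a$.

\subsection*{Registers}

Let $\Phi$ be a grid sentence and $V$ its set of variables. Since $\Phi$ contains an atom, $|V|\geq3$. For every $v\in V$ take a fresh unary predicate $K_v$, and put $\alpha_v:=K_vx\land\bigwedge_{u\ne v}\neg K_ux$.

Let $T$ be a team whose domain contains $x$ and $y$. Its subteams $T_{\alpha_v}$ are pairwise disjoint, and we call $T_{\alpha_v}$ \emph{register}~$v$. An assignment $s$ \emph{marks} the pair $([s(x)],[s(y)])$, provided that both classes exist. The \emph{content} of a register is the finite set of pairs marked by its members. A register \emph{points to} a pair if it is non-empty and all its members mark that pair.

To \emph{shrink} a register is to delete any set of its members from $T$. This leaves the other registers unchanged. By shrinking, we can replace the content by any of its subsets, or make the register point to any pair in its content. No other contents or targets can arise.

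The formula $\alpha_v\lor\varphi$ says that $\varphi$ holds after some shrinking of register $v$. For distinct $u,v,z\in V$, define
\begin{align*}
\exists^1_v\,\varphi&:=\alpha_v\lor\Big(\E\alpha_v\land\big(\alpha_v\hook(\con(x)\land\con(y))\big)\land\varphi\Big),\qquad\forall^1_v\,\varphi:=\negg\exists^1_v\negg\varphi,\\
\mem(z,u,v)&:=\alpha_z\lor\Big(\E\alpha_z\land\big((\alpha_z\lor\alpha_u)\hook\con(x)\big)\land\big((\alpha_z\lor\alpha_v)\hook\con(y)\big)\Big).
\end{align*}
By Lemma~\ref{lem:con}, $\exists^1_v\varphi$ says that $\varphi$ holds after some shrinking that makes register $v$ point to a pair. Next, suppose that register $u$ points to $(i,j')$ and register $v$ to $(i',j)$. Then $\mem(z,u,v)$ says that register $z$ has a non-empty subset with all $x$-values in the class $i$ and all $y$-values in the class $j$. That is,
\begin{equation}\label{eq:in}
T\vDash\mem(z,u,v)\iff(i,j)\text{ is in the content of register }z.
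\end{equation}

The registers are initialized by
\[
\full:=\bigwedge_{v\in V}\exists^1_v\top\ \land\bigwedge_{u,v,z\in V\text{ distinct}}\forall^1_u\forall^1_v\,\mem(z,u,v).
\]

\begin{lemma}\label{lem:full}
$T\vDash\full$ iff all registers have the same content and this content is a grid.
\end{lemma}
\begin{proof}
Let $G_v$ be the content of register $v$, and let $I_v$ and $J_v$ be its two projections. By \eqref{eq:in}, $\full$ says that every $G_v$ is non-empty and that $I_u\times J_v\subseteq G_z$ for all distinct $u,v,z$. This holds if all $G_v$ are the same grid.

Conversely, as $|V|\ge3$, these conditions give $I_u\subseteq I_z$ and $J_u\subseteq J_z$ whenever $u\ne z$. So all $I_v$ equal one set $I$, all $J_v$ equal one set $J$, and $I\times J\subseteq G_z\subseteq I\times J$ for every $z$.
\end{proof}

We translate the subformulas of $\Phi$ as follows, where $v$ is a row or column variable:
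\begin{gather*}
X(r,c)^*:=\mem(X,r,c),\qquad(\neg\psi)^*:=\negg\psi^*,\qquad(\psi\land\theta)^*:=\psi^*\land\theta^*,\\
(\exists X\,\psi)^*:=\alpha_X\lor\psi^*,\qquad(\exists v\,\psi)^*:=\exists^1_v\,\psi^*.
\end{gather*}

\begin{lemma}\label{lem:trans}
If every register of $T$ has the grid $G$ as its content, then $T\vDash\Phi^*$ iff $G\vDash\Phi$.
\end{lemma}
\begin{proof}
Let $\psi$ be a subformula of $\Phi$, and let $g$ assign values in $G$ to the variables in whose scope $\psi$ lies. A team \emph{stores} $g$ if
\begin{itemize}
\item for each assigned set variable $X$, register $X$ has content $g(X)$;
\item for each assigned row or column variable $v$, register $v$ points to a pair of $G$ in the row or column $g(v)$;
\item every other register has content $G$.
\end{itemize}
We show by induction on $\psi$ that a team storing $g$ satisfies $\psi^*$ iff $(G,g)\vDash\psi$. The lemma is the case $\psi=\Phi$.

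For atoms this is \eqref{eq:in}, and the Boolean cases are immediate. If $\psi$ quantifies a variable, then that variable is unassigned, so its register has content $G$. Every shrinking allowed by $\psi^*$ therefore gives a team storing an extension of $g$ to that variable, and every such extension arises in this way. The induction hypothesis now applies.
\end{proof}

\begin{theorem}\label{thm:reduction}
From a grid sentence $\Phi$ and numbers $k\geq0$, $n\geq1$ in unary, one can compute in logarithmic space a formula $\varphi\in\FO^2_k(\negg)$ with these properties.
\begin{itemize}
\item[(a)] If $\varphi$ is satisfiable, then $\Phi$ is true in some grid.
\item[(b)] If $\Phi$ is true in the $N\times N$ grid for $N=\exp_{k+1}(n)$, then $\varphi$ is satisfiable.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\varphi:=\full\land\Phi^*$. Quantifiers occur only inside copies of $\con$, and these copies are not nested, so $\varphi$ has quantifier rank $k$. Each clause defining $\con_j$ or the translation uses its recursive arguments once and in order, so $\varphi$ can be printed in logarithmic space. Part (a) follows from Lemmas~\ref{lem:full} and~\ref{lem:trans}.

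For (b), take the universe $\{0,\dots,N-1\}\times V$. Numbering binary digits from $0$, starting with the least significant, let
\begin{align*}
P_i(a,v)&\iff\text{digit $i$ of $a$ is $1$}, & L_j(a,v)&\iff a<\exp_{j+1}(n),\\
R((a,v),(b,u))&\iff\text{digit $b$ of $a$ is $1$}, & K_u(a,v)&\iff u=v.
\end{align*}
Other predicates are empty. For $j\le k$ and $a,a'<\exp_{j+1}(n)$, induction on $j$ shows that $(a,v)\approx_j(a',v')$ iff $a$ and $a'$ agree on their lowest $\exp_j(n)$ digits, that is, iff $a=a'$. Hence the $\approx_k$-classes are the $N$ sets $\{a\}\times V$.

In the team of all assignments to $x$ and $y$, the content of every register is therefore the same $N\times N$ grid. By Lemmas~\ref{lem:full} and~\ref{lem:trans}, this team satisfies $\varphi$.
\end{proof}

\subsection*{Completeness results}

\begin{theorem}[Lück \cite{LuckFO}]\label{thm:main}
Let $\tau$ be a vocabulary without function symbols that has a binary predicate and infinitely many unary predicates. Over $\tau$, the following hold.
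\begin{itemize}
\item $\SAT(\FO^2(\negg))$ and $\VAL(\FO^2(\negg))$ are $\TP$-complete.
\item For every $k\geq0$, $\SAT(\FO^2_k(\negg))$ and $\VAL(\FO^2_k(\negg))$ are $\AT{k+1}$-hard.
\end{itemize}
\end{theorem}
\begin{proof}
Membership is Corollary~\ref{cor:upper}. For hardness, let $M$ decide a problem in the class in question, and let $t$ be its running time on the input $w$. We choose the parameters using a sufficiently large polynomial $q$ that depends only on $M$.
\begin{itemize}
\item For $\AT{k+1}$, the number $k$ is fixed, and we put $m:=n:=q(|w|)$.
\item For $\TP$, the machine is deterministic, and we put $m:=1$ and $k:=n:=q(|w|)$.
\end{itemize}
In both cases, $M$ makes fewer than $m$ alternations and $\exp_{k+1}(n)\geq t+|w|+2$. Compute $\Phi$ by Lemma~\ref{lem:machine} and then $\varphi$ by Theorem~\ref{thm:reduction}. By the two parts (a), satisfiability of $\varphi$ implies that $M$ accepts $w$. The two parts (b) give the converse.

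For validity, apply this reduction to the complement of the problem and output $\negg\varphi$, which has the same variables and quantifier rank as $\varphi$.
\end{proof}

\section{Conclusion}

We have reproved the complexity classification of $\FO^2(\negg)$, including the lower bound at every quantifier rank, using only the classical upper bound for $\FO^2$ and standard facts about Turing machines. The non-elementary growth comes from the formula $\con_j$ alone, which gains one exponential with each quantifier. The rest of the reduction is quantifier-free, and equality is never used.

The argument relies on features that modal logic lacks, since teams consist of pairs and $\forall y$ also reaches non-successors. It therefore does not reprove the results of \cite{LuckMTL} on $\MTL$. We have also left aside the model checking results of \cite{LuckFO}, which the main theorem no longer needs, and the question raised there of a matching upper bound for $\FO^2_k(\negg)$.

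\end{document}
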